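\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\abn}{\mathrm{Abn}_{\G}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\title[A short proof of the Sard property]{A short proof of the Sard property in two classes of Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show by a single short argument that the abnormal set has codimension at least $3$ in all Carnot groups of rank $2$ and step $4$, and of rank $3$ and step $3$. This recovers the dimension bounds of Boarotto and Vittone and proves the improvement they conjectured. Their theorems also assert that the abnormal set is sub-analytic. We show that this fails in the free groups, and we prove corrected statements.
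\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Sard problem asks whether the singular curves leaving a point of a sub-Riemannian manifold cover only a set of measure zero. In Carnot groups the answer is known for a few classes. Two of them were settled by F.~Boarotto and D.~Vittone \cite{BV} through a classification of singular curves. The purpose of this paper is to obtain their bounds without any classification.

Let $\G$ be a \emph{Carnot group} of rank $r$, step $s$ and dimension $n$. Thus $\G$ is a connected and simply connected Lie group, with identity $e$, whose Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$ is graded and generated by $\g_1$, with $\dim\g_1=r$ and $\g_s\neq0$. We identify $\G$ with $\R^n$ by exponential coordinates. A \emph{control} $u\in L^1([0,1],\g_1)$ determines a \emph{horizontal curve} $\gamma_u$ by $\gamma_u(0)=e$ and $\dot\gamma_u=dL_{\gamma_u}u$. The \emph{endpoint map} is $F(u):=\gamma_u(1)$.

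\begin{defi}
The curve $\gamma_u$ is \emph{singular} if $d_uF$ is not onto. The \emph{abnormal set} $\abn$ is the set of endpoints of singular curves.
\end{defi}

For background we refer to \cite{Ag} and \cite[Section 10.2]{Mont}. The Sard property can fail for smooth distributions \cite{LRT}, even equiregular ones \cite{WZ}. In Carnot groups of step $2$ and in filiform groups, $\abn$ has codimension at least $3$ \cite{BNV}. In the free groups with $(r,s)=(2,4)$ or $(3,3)$, it lies in a proper algebraic set \cite{LLMV,LMOPV}. The main theorems of \cite{BV} (Theorems 2--4 of the arXiv version) state that $\abn$ is sub-analytic and that its codimension is
\begin{itemize}
\item at least $3$, if $(r,s)=(2,4)$;
\item at least $1$, and conjecturally at least $3$, if $(r,s)=(3,3)$;
\item equal to $3$, if $\G$ is free and $(r,s)=(3,3)$.
\end{itemize}
E.~Le~Donne, A.~Lerario, L.~Nalon, N.~Paddeu and L.~Rizzi \cite{LLNPR} have extended the first bound to all metabelian groups of rank $2$, using tree-like equivalence of paths and parametric integration in the structure $\R_{\mathrm{an,exp}}$.

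Our main result gives the bound $3$ in all these cases.

\begin{thm}\label{thm:main}
Let $\G$ be a Carnot group with $(r,s)=(2,4)$ or $(3,3)$. There are a real analytic map $E:\R^{n-3}\to\G$ and a semi-algebraic set $S\subset\G$ of dimension at most $n-3$ such that
\[
\abn=E(\R^{n-3})\cup S.
\]
In particular, $\abn$ is a countable union of sub-analytic sets of codimension at least $3$.
\end{thm}

A single algebraic set suffices if one accepts a smaller codimension. In rank $3$ this is still the codimension stated in \cite{BV}.

\begin{thm}\label{thm:alg}
The set $\abn$ is contained in an algebraic set of codimension at least $2$ if $(r,s)=(2,4)$, and at least $1$ if $(r,s)=(3,3)$.
\end{thm}

The one assertion in the three theorems of \cite{BV} that we do not recover is the sub-analyticity of $\abn$ itself, which is false. It is claimed there for images of maps whose time variable ranges over all of $\R$, and such images need not be sub-analytic. The next result shows that the words ``countable union'' cannot be removed from Theorem~\ref{thm:main}.

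\begin{thm}\label{thm:free}
Let $\G$ be the free Carnot group with $(r,s)=(2,4)$ or $(3,3)$. Then $\abn$ has Euclidean Hausdorff dimension exactly $n-3$, while every sub-analytic set containing it has dimension at least $n-2$. Hence $\abn$ is not sub-analytic.
\end{thm}

In rank $2$ the value $n-3$ is known \cite{LLNPR}. The abnormal set of that free group, including the question of its sub-analyticity, is also studied by Yu.~L.~Sachkov and E.~F.~Sachkova \cite{SS1,SS2}. We have not seen their full texts and claim no priority for the rank $2$ case of Theorem~\ref{thm:free}.

The proof of Theorem~\ref{thm:main} starts from the observation of \cite{BV} that a singular curve follows the orbits of an affine vector field on $\g_1$ with traceless linear part. In \cite{BV} the field is then integrated in thirteen normal forms, which lead to thirty-one families of covectors. Two remarks replace this analysis. First, the field depends linearly on a covector in a space of dimension $n-3$. Time can therefore be absorbed in the covector, and one map $E$ accounts for all curves that avoid the equilibria. Second, any other curve can be reduced to three arcs: it reaches the equilibria, moves among them, and leaves them. The trace condition bounds the number of parameters of such a curve in terms of the rank of the linear part.

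The reduction to three arcs is an elementary instance of the tree-like equivalence used in \cite{LLNPR}. The tangent space estimate at the end of Proposition~\ref{prop:dim} has a step $2$ predecessor in \cite{BNV}. The use of infinitesimal automorphisms in Section~\ref{sec:free} comes from \cite{LLMV,LMOPV}. No result of \cite{BV} is assumed.

Section~\ref{sec:prelim} lists the standard facts we need and derives the affine field. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:alg}, and Section~\ref{sec:free} that of Theorem~\ref{thm:free}. A remaining question is stated in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

From now on $(r,s)=(2,4)$ or $(3,3)$. We set $n_i:=\dim\g_i$ and identify $\g_1$ with $\R^r$ by a basis $X_1,\dots,X_r$. The $\g_1$-component of $\gamma_u(t)$ is $w(t):=\int_0^tu$, and we call $\gamma_u$ the \emph{lift} of $w$.

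\subsection{The endpoint map and its differential}\label{sec:endpoint}
The coordinates of $F(u)$ are linear combinations of the iterated integrals
\begin{equation}\label{eq:iterated}
\int_{0\le t_1\le\dots\le t_k\le1}u_{i_1}(t_1)\cdots u_{i_k}(t_k)\,dt_1\cdots dt_k,\qquad 1\le k\le s,
\end{equation}
because any $s+1$ horizontal derivatives annihilate a coordinate function. In particular, $F$ is Lipschitz on bounded subsets of $L^1$. Its differential is given by the standard formula \cite[Section 2.1]{LMOPV}
\begin{equation}\label{eq:dF}
d_uF(u')=dR_{F(u)}\int_0^1\Ad_{\gamma_u(t)}u'(t)\,dt,
\end{equation}
where $R$ denotes right translation. We say that $\lambda\in\g^*$ \emph{annihilates} $\gamma_u$ if $\lambda(\Ad_{\gamma_u(t)}\g_1)=0$ for all $t$. By \eqref{eq:dF}, a curve is singular if and only if some $\lambda\ne0$ annihilates it. The constant curve is singular.

\subsection{Semi-algebraic and sub-analytic sets}
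We use three textbook facts. For the first two see \cite[Chapter 2]{BCR}.
\begin{itemize}
\item[(S1)] A set defined by a first-order formula in polynomial inequalities is semi-algebraic. It is a finite union of smooth semi-algebraic manifolds, and it has the same dimension as its Zariski closure.
\item[(S2)] Semi-algebraic maps do not raise dimension. If $\{(p,g)\mid p\in C,\ g\in A_p\}$ is semi-algebraic, then $\dim\bigcup_{p\in C}A_p\le\dim C+\max_p\dim A_p$.
\item[(S3)] Let $\Psi:Z\to P$ be a semi-algebraic map to a manifold, and let $A\subset Z$ be a bounded sub-analytic set with $\dim A\le\dim P$. For some integer $m$, the points of $P$ with at least $m$ preimages in $A$ form a set with empty interior.
\end{itemize}
Fact (S3) is needed only for Theorem~\ref{thm:free}. It follows from the fibre dimension formula and the uniform bound on finite fibres \cite[Chapters 3 and 4]{vdD}, since bounded sub-analytic sets belong to an o-minimal structure \cite{vdD86}.

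\subsection{The affine field of a covector}
Let $\Lambda:=\g_{s-1}^*\oplus\g_s^*\subset\g^*$. In both classes of groups,
\[
\dim\Lambda=n_{s-1}+n_s=n-3.
\]
Write $X_{ij}:=[X_i,X_j]$. The layer $\g_{s-1}$ is spanned by
\[
\begin{aligned}
(Y_1,Y_2)&:=([X_2,X_{12}],-[X_1,X_{12}])&&\text{if }r=2,\\
(Y_1,Y_2,Y_3)&:=(X_{23},X_{31},X_{12})&&\text{if }r=3.
\end{aligned}
\]

\begin{defi}
For $\lambda\in\g^*$, let $V_\lambda(x)=v_\lambda+M_\lambda x$ be the affine vector field on $\g_1$ whose $i$-th component is $\lambda(Y_i)+\lambda([x,Y_i])$.
\end{defi}

The map $\lambda\mapsto V_\lambda$ is linear, and it is injective on $\Lambda$. The matrix $M_\lambda$ depends only on the $\g_s^*$-component of $\lambda$. Jacobi's identity gives $\sum_i[X_i,Y_i]=0$, and $M_\lambda$ factors through $\g_{s-1}^*$. Hence
\begin{equation}\label{eq:M}
\tr M_\lambda=0,\qquad \rank M_\lambda\le n_{s-1}.
\end{equation}

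\begin{lemma}\label{lem:criterion}
Let $u\ne0$. A covector $\lambda$ annihilates $\gamma_u$ if and only if $\lambda\in\Lambda$ and $u\wedge V_\lambda(w)=0$ a.e. In that case $\lambda\circ\Ad_{\gamma_u(t)}\in\Lambda$ for all $t$.
\end{lemma}

\begin{proof}
The functions $h_Y(t):=\lambda(\Ad_{\gamma_u(t)}Y)$ satisfy $\dot h_Y=h_{[u,Y]}$. Since $Y_i\in\g_{s-1}$, we have $(h_{Y_1},\dots,h_{Y_r})=V_\lambda(w)$. Write $h_i$, $h_{ij}$ for $h_{X_i}$, $h_{X_{ij}}$.

If $r=3$, then $(\dot h_1,\dot h_2,\dot h_3)=V_\lambda(w)\times u$, which proves the lemma. If $r=2$, then
\[
\dot h_1=-u_2h_{12},\qquad \dot h_2=u_1h_{12},\qquad \dot h_{12}=\det(V_\lambda(w),u).
\]
So the stated condition is equivalent to $h_1\equiv h_2\equiv h_{12}\equiv0$, and it remains to see that $h_1\equiv h_2\equiv0$ forces $h_{12}\equiv0$. It gives $h_{12}u=0$ a.e., hence $h_{12}\dot h_{12}=0$ a.e. Thus $h_{12}$ is constant, and it is zero because $u\neq0$.
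\end{proof}

Suppose that $\lambda$ annihilates $\gamma_u$ and that $V_\lambda(w)$ has no zero on an interval $J$. Then $u=fV_\lambda(w)$ on $J$, with $f\in L^1_{\mathrm{loc}}(J)$. Fix $c\in J$ and let $\phi^\tau$ be the flow of $V_\lambda$. Uniqueness for the equation $\dot x=f(t)V_\lambda(x)$ yields
\begin{equation}\label{eq:orbit}
w(t)=\phi^{\tau(t)}(w(c))\quad\text{for }t\in J,\qquad\text{where }\tau(t):=\int_c^tf.
\end{equation}

\section{Carnot groups of rank 2 and step 4, or rank 3 and step 3}\label{sec:main}

Let $\gamma=\gamma_u$ be a nonconstant singular curve, annihilated by $\lambda\in\Lambda\setminus\{0\}$. We consider the compact set
\[
T:=\{t\in[0,1]\mid V_\lambda(w(t))=0\}.
\]

\subsection{Case I\texorpdfstring{: $T=\emptyset$}{}}
Define
\[
E:\Lambda\to\G,\qquad E(\lambda):=F\big(t\mapsto e^{tM_\lambda}v_\lambda\big).
\]
This map is analytic by \eqref{eq:iterated}. The orbit $t\mapsto\phi^t(0)$ has velocity $e^{tM_\lambda}v_\lambda$, and $V_{t\lambda}=tV_\lambda$, so its lift is $t\mapsto E(t\lambda)$. Lemma~\ref{lem:criterion} therefore gives $E(\Lambda)\subset\abn$. If $T=\emptyset$, then \eqref{eq:orbit} with $c=0$ gives
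\begin{equation}\label{eq:caseI}
\gamma(1)=E(\tau(1)\lambda)\in E(\Lambda).
\end{equation}

\subsection{Case II\texorpdfstring{: $T\neq\emptyset$}{}}
Let $\mathbb S$ be the unit sphere of a Euclidean norm on $\g_s^*$. For $\mu\in\mathbb S$ put $M:=M_\mu\ne0$ and
\[
K:=\ker M,\qquad U^\pm:=\{y\in\g_1\mid e^{tM}y\to0\text{ as }t\to\mp\infty\}.
\]
The subspaces $U^+$ and $U^-$ correspond to the eigenvalues with positive and negative real part, so the sum $K\oplus U^+\oplus U^-$ is direct. For $y\in U^\pm$, the curve $e^{tM}y$, with $t$ running from $\mp\infty$ to $0$, joins $0$ to $y$ and has finite length. Let $\sigma(y)\in\G$ be the endpoint of its lift. Finally, let $\h$ be the subalgebra generated by $K$, and set
\[
\Sigma_\mu:=\sigma(U^+\cup U^-),\qquad H_\mu:=\exp\h,\qquad
S:=\bigcup_{\mu\in\mathbb S}\Sigma_\mu^{-1}H_\mu\Sigma_\mu .
\]

\begin{prop}\label{prop:arcs}
If $T\ne\emptyset$, then $\gamma(1)\in S$. Moreover, $S\subset\abn$.
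\end{prop}

\begin{proof}
The field $V_\lambda$ is nonzero and vanishes somewhere, so $M_\lambda\ne0$. Rescale $\lambda$ so that its $\g_s^*$-component $\mu$ lies in $\mathbb S$. Then $V_\lambda(x)=M(x-w(a))$ for each $a\in T$, and $w(T)$ lies in a translate of $K$.

Take $a\in T$ and $c\notin T$ with no point of $T$ strictly between them. We claim that
\begin{equation}\label{eq:arc}
y:=w(c)-w(a)\in U^+\cup U^-\qquad\text{and}\qquad\gamma(c)=\gamma(a)\sigma(y).
\end{equation}
By \eqref{eq:orbit}, $w(t)-w(a)=e^{\tau(t)M}y$ between $c$ and $a$. The left side tends to $0$ as $t\to a$, and $y\ne0$, so $\tau(t)$ has no finite cluster value. Being continuous, $\tau(t)$ tends to $+\infty$ or to $-\infty$ and covers a half-line. Hence $y\in U^+\cup U^-$. The curves $\gamma(t)$ and $\gamma(a)\sigma(e^{\tau(t)M}y)$ have the same control and the same limit at $a$. They therefore coincide, which proves \eqref{eq:arc}.

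Let $t_0:=\min T$ and $t_1:=\max T$. By \eqref{eq:arc} and $e\in\Sigma_\mu$,
\[
e=\gamma(0)\in\gamma(t_0)\Sigma_\mu,\qquad\gamma(1)\in\gamma(t_1)\Sigma_\mu.
\]
Now let $(a,b)$ be a component of $[t_0,t_1]\setminus T$, and let $c\in(a,b)$. The vectors $w(c)-w(a)$ and $w(c)-w(b)$ lie in $U^+\oplus U^-$ and differ by an element of $K$. So they are equal, and \eqref{eq:arc} gives $\gamma(a)=\gamma(b)$. We may thus replace $u$ by $0$ on finitely many components without changing $\gamma(t_0)$ or $\gamma(t_1)$. By continuity in $L^1$, we may do so on all of them. Since $u=\dot w\in K$ a.e. on $T$, the new control takes values in $K$ on $[t_0,t_1]$. Hence $\gamma(t_1)\in\gamma(t_0)H_\mu$, and $\gamma(1)\in\Sigma_\mu^{-1}H_\mu\Sigma_\mu$.

Conversely, take $\sigma(y)^{-1}h\,\sigma(z)\in\Sigma_\mu^{-1}H_\mu\Sigma_\mu$. By Chow's theorem, $h$ is the endpoint of the lift of a curve in $K$ from $0$ to some $k$. Let $x(t)$ run along an orbit of $M$ from $y$ to $0$, then along this curve, then along an orbit from $k$ to $k+z$. Then $\dot x\wedge Mx=0$. For $w:=x-y$ and $\lambda:=\mu+\mu\circ\ad_y\in\Lambda$ we have $V_\lambda(w)=Mx$. By Lemma~\ref{lem:criterion} the lift of $w$ is singular, and it ends at the given point.
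\end{proof}

\begin{prop}\label{prop:dim}
The set $S$ is semi-algebraic and $\dim S\le n-3$.
\end{prop}

\begin{proof}
The condition $g\in H_\mu$ is semi-algebraic in $(\mu,g)$. So is the condition $y\in U^\pm$ in $(\mu,y)$: it says that $(M-a_1)\cdots(M-a_r)y=0$ for some complex numbers $a_i$ with $\pm\operatorname{Re}a_i>0$. The control $Me^{tM}y$ is linear in $y$, so by \eqref{eq:iterated} the restriction of $\sigma$ to $U^\pm$ is polynomial of degree at most $s$. Among polynomial maps it is characterized by
\[
\sigma(0)=e,\qquad d\sigma_y(My)=dL_{\sigma(y)}(My)\quad\text{for all }y\in U^\pm,
\]
since these conditions say that $\sigma(e^{tM}y)$ is the lift of $e^{tM}y$. Quantifying over the coefficients of a polynomial map $\g_1\to\G$ of degree at most $s$, we see from (S1) that $g\in\Sigma_\mu$ is a semi-algebraic condition in $(\mu,g)$. Thus $S$ is semi-algebraic, and (S2) applies.

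Let $\rho:=\rank M\geq1$. As $\tr M=0$, the spaces $U^+$ and $U^-$ are both zero or both nonzero. They lie in the image of $M$, so
\[
\dim\Sigma_\mu\le\rho-1.
\]
If $\dim K\le1$, then $\dim H_\mu=r-\rho$. By \eqref{eq:M}, the covectors $\mu$ of such a rank $\rho$ contribute to $S$ a set of dimension at most
\[
(n_s-1)+2(\rho-1)+(r-\rho)=n_s+\rho+r-3\le n_s+n_{s-1}=n-3.
\]

There remains $\dim K=2$. Then $r=s=3$, $\rho=1$ and $\Sigma_\mu=\{e\}$. Also $\h=K\oplus\h_2\oplus\h_3$, with $\h_2=[K,K]$ and $\h_3=[K,\h_2]$. By definition of $M$, the covector $\mu$ vanishes on $[K,\g_2]$. By Jacobi's identity it also vanishes on $[\g_1,\h_2]$. Hence $\h_2\ne\g_2$, and for $a,b,c\in\g_1$
\begin{equation}\label{eq:two}
\mu([a,[b,c]])=0\quad\text{whenever two of $a,b,c$ lie in $K$.}
\end{equation}
Split the set of these $\mu$ into finitely many semi-algebraic manifolds $C$ on which $d:=\dim\h_3$ is constant. The planes $K$ form a smooth bundle over $C$. Differentiate the identity $\mu([a,[b,c]])=0$ along a curve in $C$, where $a,b,c$ are local sections of this bundle. By \eqref{eq:two}, what is left is $\dot\mu([a,[b,c]])=0$. So $\R\mu\oplus T_\mu C$ annihilates $\h_3$, and
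\[
\dim C+\dim H_\mu\le(n_3-d-1)+\big(2+(n_2-1)+d\big)=n-3.\qedhere
\]
\end{proof}

By \eqref{eq:caseI} and Proposition~\ref{prop:arcs}, $\abn=E(\Lambda)\cup S$. The image under $E$ of a closed ball is sub-analytic of dimension at most $n-3$. Together with Proposition~\ref{prop:dim}, this proves Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:alg}}
By Theorem~\ref{thm:main} and (S1), it suffices to show that the Zariski closure of $E(\Lambda)$ has dimension at most $(n-3)+(r-1)$. This dimension is the transcendence degree of the field generated by the coordinates of $E$. By analyticity, we may compute it on any ball in $\Lambda$.

Choose a ball on which the number of distinct eigenvalues of $M_\lambda$ is maximal, so that the eigenvalues $a_1,\dots,a_r$ are analytic functions of $\lambda$. Together with the coordinates of $\lambda$, they generate a field $L$ of transcendence degree $n-3$ over $\mathbb C$. Consider the finite sums of terms $c\,t^ke^{bt}$, with $c\in L$, $k\ge0$ and $b\in\mathbb Za_1+\dots+\mathbb Za_r$. They form a ring, which contains the entries of $e^{tM_\lambda}v_\lambda$. This ring is stable under $\int_0^t$, because each $b$ is zero or invertible in $L$. By \eqref{eq:iterated}, the coordinates of $E$ lie in $L(e^{a_1},\dots,e^{a_r})$. Since $e^{a_1}\cdots e^{a_r}=1$ by \eqref{eq:M}, this field has transcendence degree at most $(n-3)+(r-1)$. \qed

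\section{The free Carnot groups}\label{sec:free}

Let $\G$ be free, so that $n=8$ if $r=2$ and $n=14$ if $r=3$. By a dimension count, $\lambda\mapsto(v_\lambda,M_\lambda)$ maps $\Lambda$ onto $\R^r\times\mathfrak{sl}_r(\R)$.

\subsection{Recovering the covector from the endpoint}
The group $GL(\g_1)$ acts on $\G$ by automorphisms, and $F$ is equivariant. For $B\in\mathfrak{gl}(\g_1)$ let $\xi_B(g):=\frac{d}{d\varepsilon}\big|_{\varepsilon=0}(e^{\varepsilon B}\cdot g)g^{-1}\in\g$. This is polynomial in $g$, and \eqref{eq:dF} gives
\begin{equation}\label{eq:xi}
\xi_B(F(u))=\int_0^1\Ad_{\gamma_u(t)}Bu(t)\,dt.
\end{equation}
Consider the linear space
\[
N(g):=\{\nu\in\Lambda\mid \nu\circ\Ad_g\in\Lambda\text{ and }\nu(\xi_B(g))=0\text{ for all }B\}.
\]
Lemma~\ref{lem:criterion} and \eqref{eq:xi} show that $\lambda\in N(E(\lambda))$ for all $\lambda\in\Lambda$.

\begin{lemma}\label{lem:generic}
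There is a dense open set $\Omega\subset\Lambda\setminus\{0\}$ on which $N(E(\lambda))=\R\lambda$.
\end{lemma}

\begin{proof}
The set $\{g\mid\dim N(g)\ge2\}$ is algebraic and $E$ is analytic. It therefore suffices to find one point $g_0$ in the closure of $E(\Lambda)$ with $\dim N(g_0)\le1$. We take $g_0:=\exp X_1\cdots\exp X_r$.

The controls $(ke^{-kt},1,ke^{k(t-1)})$, with the middle entry omitted if $r=2$, have the form $e^{tM_\lambda}v_\lambda$. Set $\delta:=k^{-1/2}$ and cut off the first, middle and last entries outside $[0,\delta]$, $[\delta,1-\delta]$ and $[1-\delta,1]$, respectively. As $k\to\infty$, this changes the controls by $o(1)$ in $L^1$, and the new endpoints tend to $g_0$. Since $F$ is Lipschitz on bounded sets, $g_0\in\overline{E(\Lambda)}$.

Let $\nu\in N(g_0)$. Let $\gamma:[0,r]\to\G$ be the curve from $e$ to $g_0$ with control $X_i$ on $I_i:=[i-1,i]$, and put $h_j:=\nu(\Ad_\gamma X_j)$. Then $h_j(0)=h_j(r)=0$. On each $I_i$, the function $h_j$ is a polynomial of degree at most $s-1$. It has mean zero there, by \eqref{eq:xi} with $B$ a matrix unit. It is constant on $I_j$, hence zero on $I_j$.

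If $h_j|_{I_i}$ has $s-1$ zeros at the ends of $I_i$, counted with multiplicity, then it does not change sign and so it vanishes identically. We apply this repeatedly.
\begin{itemize}
\item Let $r=2$. Since $\nu$ and $\nu\circ\Ad_{g_0}$ vanish on $X_{12}$, we have $\dot h_2(0)=\dot h_1(2)=0$. Thus $h_2$ vanishes on $I_1$ and $h_1$ vanishes on $I_2$.
\item Let $r=3$. First, $h_2$ vanishes on $I_1$ and $I_3$. Next, $\dot h_1(1^+)=-\dot h_2(1^-)=0$, so $h_1$ vanishes on $I_2$ and then on $I_3$. Symmetrically, $h_3\equiv0$.
\end{itemize}
Hence $\nu$ annihilates $\gamma$. By Lemma~\ref{lem:criterion}, $V_\nu$ is parallel to $X_i$ along the $i$-th segment of the projection of $\gamma$, and so it vanishes at the corners. It follows that $M_\nu$ is diagonal, that $v_\nu=-M_\nu X_1$, and that $M_\nu X_2=0$ if $r=3$. As $\tr M_\nu=0$, this determines $\nu$ up to a scalar.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}
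Let $x_1(g)$ be the $X_1$-coordinate of $g$, and let $P:=\mathbb P(\Lambda)\times\R$, a manifold of dimension $n-3$. Define maps from $Z:=\{g\mid\dim N(g)=1\}$ and from $\Lambda\setminus\{0\}$ to $P$ by
\[
\Psi(g):=(N(g),x_1(g)),\qquad \psi(\lambda):=(\R\lambda,x_1(E(\lambda))).
\]
The map $\Psi$ is semi-algebraic, and $\Psi\circ E=\psi$ on $\Omega$.

For $\varepsilon>0$, choose $\lambda_0\in\Lambda$ whose orbit through $0$ is the circle $\varepsilon(\sin t\,X_1+(1-\cos t)X_2)$. Then $\psi(t\lambda_0)=(\R\lambda_0,\varepsilon\sin t)$. So $\psi$ is a local diffeomorphism at each point $2\pi k\lambda_0$, $k=1,2,\dots$, and it takes the same value at all of them.

In particular, $E$ is injective on a nonempty open subset of $\Omega$. By the constant rank theorem it is an immersion at some point. With Theorem~\ref{thm:main}, this shows that $\abn$ has dimension exactly $n-3$.

Now fix $m\ge1$. We have $E(2\pi k\lambda_0)=E(2\pi\lambda_0)^k$, and $E(2\pi\lambda_0)\ne e$ because the circle encloses nonzero area. For $k=1,\dots,m$ these points are therefore distinct. If $\varepsilon$ is small, they lie in the open unit ball $\mathcal B$ of $\G=\R^n$. Choose neighbourhoods $W_k$ of $2\pi k\lambda_0$ which $\psi$ maps diffeomorphically onto one and the same open set, and such that the sets $E(W_k)$ are disjoint and contained in $\mathcal B$. Since $\Omega$ is open and dense, the set
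\[
\bigcap_{k=1}^m\psi(W_k\cap\Omega)
\]
is open and nonempty. Each of its points has at least $m$ preimages under $\Psi$ in $\abn\cap\mathcal B\cap Z$.

Let $A\supset\abn$ be sub-analytic. Since $m$ was arbitrary, (S3) applied to $A\cap\mathcal B\cap Z$ rules out $\dim A\le n-3$. \qed

\section{An open problem: the Zariski closure in rank 3 and step 3}\label{sec:open}

By Theorems~\ref{thm:alg} and~\ref{thm:free}, the Zariski closure of $\abn$ has codimension exactly $2$ in the free group of rank $2$ and step $4$. In the free group of rank $3$ and step $3$, the same theorems leave the two values $1$ and $2$. We have not determined which one occurs.

\end{document}
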